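\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand \T {{\sf T}}
\newcommand \A {{\sf A}}
\newcommand \Q {{\mathbb Q}}
\newcommand \I {{\mathcal I}}
\newcommand \uno {{\bf 1}}
\newcommand \sg {\Sigma }
\newcommand \ot {\otimes }
\newcommand \lra {\longrightarrow }
\newcommand \ga {{\mathfrak a}}
\newcommand \gm {{\mathfrak m}}
\newcommand \md {{\rm mod}\, \T }
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\td}{td}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\em Proof}.}{\hfill$\square$\par\medskip}

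\begin{document}

\title{\bf Finite dimensional objects in triangulated categories without a model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\scriptsize \tableofcontents }

\section{Introduction}

In a $\Q$-linear pseudoabelian symmetric monoidal category, each partition $\lambda$ of $n$ cuts out a direct summand $S_\lambda X$ of $X^{\ot n}$. The two extreme partitions give the wedge power $\Lambda^nX$ and the symmetric power $\Sym^nX$. An object $X$ is {\em Schur finite} if $S_\lambda X=0$ for some $\lambda$, see \cite{De}. It is {\em evenly (oddly) finite dimensional} if $\Lambda^nX=0$ (respectively, $\Sym^nX=0$) for some $n$. The last two notions are due to Kimura and O'Sullivan, see \cite{Kim} and \cite{AK}.

Motives of open or singular varieties are assembled from simpler ones by distinguished triangles. One therefore needs to know how these conditions behave in a triangle
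\begin{equation}
\label{tri}
X\stackrel{f}{\lra}Y\stackrel{g}{\lra}Z\stackrel{\delta}{\lra}\sg X
\end{equation}
of a tensor triangulated category $\T$. Guletski\u{\i} \cite[Theorem 1]{Gu} proved that $Y$ is evenly (oddly) finite dimensional whenever $X$ and $Z$ are, provided that $\T$ is the homotopy category of a monoidal model category. Mazza \cite{Maz} obtained this statement, and its analogue for Schur finite objects, in derived categories of abelian tensor categories and in Voevodsky's category of motives. For Schur finiteness in rigid monoidal stable $\infty$-categories see Hyslop \cite{Hy}.

All these proofs use a filtration of $Y^{\ot n}$ which is compatible with the symmetric group and is constructed in the underlying model. As pointed out in the introduction to \cite{Gu}, it is not clear how to get such a filtration from the triangulated structure. To our knowledge, it has remained open whether the results hold without a model. We answer this question for both finiteness conditions, and the two answers are different.

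Below, $\T$ is an arbitrary $\Q$-linear pseudoabelian tensor triangulated category. We assume neither a model, nor duals, nor internal Homs. Call an object {\em nilpotent} if one of its tensor powers is zero; a dualizable nilpotent object is zero. The {\em total dimension} $\td(X)$ of a Schur finite object is the least $n$ for which $S_{(n+1,n,\dots,1)}X$ is nilpotent. For a super vector space of dimension $(p|q)$ it equals $p+q$.

\begin{theorem}
\label{main1}
If $X$ and $Z$ in a distinguished triangle (\ref{tri}) are Schur finite, then so is $Y$, and
$$
\td(Y)\leq \td(X)+\td(Z)\; .
$$
Thus Schur finite objects form a thick tensor subcategory in every $\T$.
\end{theorem}

To preserve parity we need a condition, but it concerns only the tensor square of the given triangle. Call (\ref{tri}) {\em braided} if there are a distinguished triangle
$$
V\stackrel{j}{\lra}Y\ot Y\stackrel{g\ot g}{\lra}Z\ot Z\lra \sg V
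$$
and morphisms
$$
(X\ot Y)\oplus(Y\ot X)\stackrel{p}{\lra}V\stackrel{q=(q_1,q_2)}{\lra}(X\ot Z)\oplus(Z\ot X)
$$
such that
\begin{equation}
\label{braid}
\begin{array}{ll}
jp=(f\ot1,\,1\ot f)\;, & \quad qp=(1\ot g)\oplus(g\ot1)\;,\\[2pt]
(f\ot1)q_1=(1\ot g)j\;, & \quad (1\ot f)q_2=(g\ot1)j\;.
\end{array}
\end{equation}
This is a part of May's braid axiom (TC3), see \cite{May}. In the setting of \cite{Gu} every triangle is braided: represent $f$ by a cofibration of cofibrant objects, let $j$ be the pushout product $f\square f$, and let $q$ collapse $X\wedge X$. Hence part (i) of the next theorem contains Theorem 1 of \cite{Gu}. We write $\chi(X)\in\End(\uno)$ for the trace of the identity of a dualizable object $X$.

\begin{theorem}
\label{main2}
Suppose that $X$ and $Z$ in (\ref{tri}) are evenly (oddly) finite dimensional.

(i) If the triangle is braided, then $Y$ is evenly (oddly) finite dimensional.

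(ii) If $X$, $Y$ and $Z$ are dualizable, then $Y$ is evenly (oddly) finite dimensional if and only if $\chi(Y)=\chi(X)+\chi(Z)$.
\end{theorem}

These conditions cannot be dropped. On the other hand, the additivity of $\chi$ can fail only by a multiple of $3$.

\begin{theorem}
\label{main3}
(i) There is a rigid category $\T$ with $\End(\uno)=\Q$ which contains a distinguished triangle
$$
\uno\lra\sg\uno\lra\uno\lra\sg\uno\; .
$$
Here $\Lambda^2X=\Lambda^2Z=0$, but $\Lambda^nY\neq0$ for all $n$, and $\chi(X)+\chi(Z)-\chi(Y)=3$.

(ii) Let (\ref{tri}) be a triangle of dualizable Schur finite objects in any $\T$, and put $D=\chi(X)+\chi(Z)-\chi(Y)$. Then $\prod_{|n|\leq\td(X)}(D-3n)$ is nilpotent. In particular, if $\End(\uno)$ is a field, then $D$ is an integer divisible by $3$.
\end{theorem}

The example shows that the equivariant filtration need not exist, so a different method is required. It has two ingredients. First, we map $\T$ to an abelian tensor category in which morphisms between Schur finite objects become matrices with invertible or nilpotent entries. This construction combines the homological residue fields of Balmer, Krause and Stevenson \cite{BKS} with the splitting technique of Deligne \cite{De}, both adapted to objects without duals. Second, we determine the ideals which the nilpotent entries can generate. By Heller's observation \cite{He}, these ideals have resolutions of period $3$. We show that such a resolution forces the wedge or symmetric powers of the module of relations to embed into those of the module of generators. It follows that at most one nonzero nilpotent ideal occurs, and that it is generated by a single odd element, as in the example. For rigid Schur finite categories with an $\infty$-categorical model, Hyslop \cite{Hy} shows that the residue fields are graded fields, so that this case does not arise.

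Section 2 recalls the basic facts and constructs the residue functors. Section 3 classifies the ideals. In Section 4 we deduce a normal form for triangles and prove the three theorems.

\section{Preliminary results}

\subsection{\it Basics on Schur finite objects}
\label{basics}

Tensor triangulated categories are understood as in \cite[Appendix 8A]{MVW}. Thus $\sg$ is identified with $\sg\uno\ot-$, the symmetry of $\sg\uno\ot\sg\uno$ is $-1$, and tensoring with any object preserves distinguished triangles. We put $L=\sg^{-1}\uno$. Each of our statements involves finitely many objects, so we may assume that $\T$ is essentially small.

The following facts are in \cite[\S1]{De}. With $c^\lambda_{\mu\nu}$ the Littlewood--Richardson coefficients, there are natural decompositions
\begin{equation}
\label{LR}
\begin{split}
S_\lambda(X\oplus X')&=\bigoplus\nolimits_{\mu,\nu}(S_\mu X\ot S_\nu X')^{\oplus c^\lambda_{\mu\nu}}\;,\\
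S_\mu X\ot S_\nu X&=\bigoplus\nolimits_\lambda (S_\lambda X)^{\oplus c^\lambda_{\mu\nu}}\;.
\end{split}
\end{equation}
If $S_\mu X=0$, then $S_\lambda X=0$ for all $\lambda\supset\mu$. Schur finite objects are stable under direct sums, summands and tensor products. It follows that $X$ is Schur finite as soon as some $S_\lambda X$ is nilpotent, and evenly (oddly) finite dimensional as soon as some $\Lambda^nX$ (some $\Sym^nX$) is nilpotent. An object which is both evenly and oddly finite dimensional is nilpotent.

A morphism is called nilpotent if one of its tensor powers is zero. Such morphisms form a tensor ideal.

An {\em even (odd) line} is an invertible object whose symmetry is $1$ (respectively, $-1$). A {\em free object of rank $(p|q)$} is a direct sum of $p$ even and $q$ odd lines, and $p+q$ is its total rank. If $F$ is such an object and $\uno\neq0$, then $S_\lambda F$ is free, and
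\begin{equation}
\label{hook}
S_\lambda F=0\quad\Longleftrightarrow\quad\lambda_{p+1}\geq q+1\;,
\end{equation}
see \cite[1.9]{De}. Hence the rank is well defined, $\td(F)=p+q$, and a free quotient of $F$ has total rank at most $p+q$.

\subsection{\it Flat objects in abelian tensor categories}

By an {\em abelian tensor category} we mean an essentially small $\Q$-linear abelian symmetric monoidal category $\A$ in which $\ot$ is right exact and every object is a quotient of a flat one. Flat resolutions define the derived tensor product on $D^-(\A)$ and objects $\Tor_i(N,N')$ with the usual properties. In particular, a short exact sequence with flat third term remains exact after tensoring, and its first term is flat if and only if its second term is.

A {\em Serre ideal} is a Serre subcategory stable under tensoring with all objects. Since $\Tor_i(N,N')$ is a subquotient of $N\ot F$ for some flat $F$, the quotient by a Serre ideal is again an abelian tensor category, and flat objects remain flat in it. If $s$ is a morphism between flat objects, then
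$$
{\mathcal B}_s=\{\,N\;:\;1_N\ot s^{\ot n}=0\hbox{ for some }n\,\}
$$
is a Serre ideal. It contains $\ker s$ if the source of $s$ is invertible, and $\coker s$ if the target is invertible.

The basic example of an abelian tensor category is the category $\md$ of finitely presented contravariant additive functors on $\T$. The Yoneda embedding $\T\to\md$ is the universal homological functor, and its values are projective, see \cite[Ch.~5]{Nee}. They are also flat. Indeed, for $E\in\T$ the functor $-\ot E$ is homological on $\T$, so its right exact extension to $\md$ is exact.

An {\em ideal} is a subobject $\ga\subset\uno$, and $\ga N$ denotes the image of $\ga\ot N\to N$. The objects killed by $\ga$ form an abelian tensor category with unit $\uno/\ga$. So we may speak of objects which are flat or free over $\uno/\ga$.

\begin{lemma}
\label{ext}
Quotients and extensions of Schur finite objects of $\A$ are Schur finite. If $F$ is flat and Schur finite, and $F/N$ is flat, then $N$ is Schur finite.
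\end{lemma}

\begin{pf}
Compare \cite[1.19]{De}. Tensor powers preserve epimorphisms. An exact sequence $0\to N'\to N\to N''\to0$ gives an equivariant filtration of $N^{\ot n}$ whose associated graded object is a quotient of $(N'\oplus N'')^{\ot n}$. In the last assertion $N$ is flat, so $N^{\ot n}$ embeds into $F^{\ot n}$.
\end{pf}

\subsection{\it Residue functors}

\begin{definition}
{\rm A {\em residue functor} is a homological tensor functor $h:\T\to\A$ with flat values, where $\A$ is a nonzero abelian tensor category satisfying the following conditions.

(R1) Every morphism $s$ between flat objects is either nilpotent, or satisfies ${\mathcal B}_s=0$.

(R2) Every Schur finite flat object is free.}
\end{definition}

Any such $h$ extends to an exact tensor functor $h:\md\to\A$. Condition (R1) has the following consequences.

\begin{itemize}
\item A morphism from a flat object to a line is either nilpotent or surjective. A morphism from a line to a flat object is either nilpotent or injective.
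\item Every proper ideal is nilpotent, because it is the image of a flat object. So a sum of two proper ideals is proper.
\item For a proper ideal $\ga$, the object $\uno/\ga$ is therefore indecomposable, and its only involutions are $\pm1$. In particular, all invertible objects are lines.
\end{itemize}
By (R2), a nilpotent flat object is zero.

\begin{proposition}
\label{exist}
If $G\in\T$ is not nilpotent, there is a residue functor with $hG\neq0$. If $\alpha\in\End(\uno)$ is not nilpotent, there is a residue functor for which $h\alpha$ is invertible.
\end{proposition}

\begin{pf}
We consider abelian tensor categories receiving an exact tensor functor from $\md$ which takes $\T$ to flat objects. Call such a category {\em simple} if no power of $G$ is zero in it, but every nonzero Serre ideal contains a power of $G$. The quotient by a Serre ideal which is maximal among those containing no power of $G$ is simple. Zorn's lemma thus gives a simple quotient of $\md$. For the second assertion we take $G=\uno$ and choose the maximal ideal to contain ${\mathcal B}_\alpha$.

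Let $\A$ be simple. The Serre ideal of objects annihilated by $G^{\ot m}$ contains no power of $G$, so it is zero. If ${\mathcal B}_s\neq0$, then $G^{\ot m}\ot s^{\ot n}=0$ for some $m$ and $n$, and so $s$ is nilpotent. This is (R1). In the same way, a nonzero flat object annihilates no nonzero object, so it is not nilpotent. Moreover, an exact tensor functor from $\A$ which kills no power of $G$ is faithful.

Let $B\in\A$ be flat and Schur finite. Suppose that we have an epimorphism $B\to\ell_1\oplus\dots\oplus\ell_r$ onto a sum of $r\geq0$ lines, with kernel $B'\neq0$. Then $B'$ is flat and not nilpotent. After tensoring everything with the odd line $L$ if necessary, we may assume that $\Sym^nB'\neq0$ for all $n$.

Consider the abelian tensor category of bounded below graded modules over $\Sym B$ in $\A$. No infinite sums are needed to define it. The functor $-\ot\Sym B$ from $\A$ into it is exact and preserves flat objects. Multiplication gives a morphism $\xi$ from the image of $B$ to the line $(\Sym B)(1)$. Let $\xi'$ be its restriction to the image of $B'$. In degree zero, $G^{\ot m}\ot\xi'^{\ot n}$ has image $G^{\ot m}\ot\Sym^nB'\neq0$. Hence ${\mathcal B}_{\xi'}$ contains no power of $G$, and we can pass to a simple quotient in which ${\mathcal B}_{\xi'}$ vanishes. There $\xi'$ is surjective, so $B$ maps onto a sum of $r+1$ lines.

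By (\ref{hook}), the number of lines is bounded in terms of a partition annihilating $B$. So $B$ becomes free after finitely many steps.

Now well-order the Schur finite flat objects of $\A$ and treat them one after another, taking colimits at limit ordinals. Repeat the whole procedure countably many times and take the colimit again. All transition functors are exact and faithful, and they preserve flat objects. Hence the colimit is a simple abelian tensor category. Each of its Schur finite flat objects is already Schur finite and flat at some stage, by faithfulness. Therefore (R2) holds.
\end{pf}

\section{Ideals generated by matrix entries}

In this section we fix a residue functor $h:\T\to\A$. An object $A\in\T$ is called {\em $h$-free} if $hA$ is free. We omit $h$ from the notation when the category is clear.

\subsection{\it Matrices and partial duals}
\label{matrices}

A morphism $\gamma:A\to B$ of free objects in $\A$ is a matrix of morphisms between lines. Let $I(\gamma)$ be the image of the adjoint morphism
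$$
\varphi:W=A\ot B^\vee\lra\uno\;.
$$
It is the smallest ideal $\ga$ with $\gamma(A)\subset\ga B$. Every entry of $\gamma$ is invertible or nilpotent. So Gaussian elimination gives
$$
\gamma\cong1_F\oplus\gamma_0\;,
$$
where $F$ is free and $I(\gamma_0)$ is proper.

Let $\I$ be the set of ideals $I(h\gamma)$, where $\gamma$ runs over morphisms {\em of $\T$} between $h$-free objects. Taking $\oplus$ and $\ot$ of morphisms shows that $\I$ is closed under sums and products.

\begin{lemma}
\label{fitting}
The ideal $I(\gamma_0)$ depends only on $\coker\gamma$. If $\gamma$ comes from a morphism of $\T$, then $I(\gamma_0)\in\I$.
\end{lemma}

\begin{pf}
Let $\gamma_i:A_i\to B_i$, $i=0,1$, have proper ideals $\ga_i$ and the same cokernel $N$. The epimorphism $B_0/\ga_1B_0\to N/\ga_1N=B_1/\ga_1B_1$ has a target which is flat over $\uno/\ga_1$. It becomes an isomorphism modulo the nilpotent ideal $\ga_0$, so its kernel is zero. Thus $\ga_0\subset\ga_1$, and equality follows by symmetry.

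If $F$ has rank $(p|q)$, let $\lambda$ be the rectangle with $p+1$ rows and $q+1$ columns. By (\ref{LR}) and (\ref{hook}), $S_\lambda\gamma$ is a direct sum of morphisms $S_\nu\gamma_0$ with $\nu\neq\emptyset$, tensored with lines, and $\nu=(1)$ does occur. Hence $I(S_\lambda\gamma)=I(\gamma_0)$.
\end{pf}

The morphism $\varphi$ need not come from $\T$, since $B$ may have no dual there. The next lemma repairs this at the cost of a coefficient object. The argument is in the spirit of Razmyslov's and Zubrilin's use of polynomial identities to produce traces.

\begin{lemma}
\label{duals}
Let $B\in\T$ be $h$-free, with $hB\neq0$. There are $h$-free objects $E$ and $E'$ with $hE\neq0$, and morphisms $\iota:E\to E'\ot B$ and $\pi:E'\ot B\to E$ in $\T$, whose adjoints in $\A$,
$$
E\ot B^\vee\stackrel{\iota'}{\lra}E'\stackrel{\pi'}{\lra}E\ot B^\vee\;,
$$
satisfy $\pi'\iota'=1$.
\end{lemma}

\begin{pf}
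Let $n\geq2$ be minimal such that the group algebra $\Q\sg_n$ of the symmetric group does not act faithfully on $hB^{\ot n}$. Let $\tau$ be the transposition $(n-1,n)$. Every element of $\Q\sg_n$ has the form $e-\sum_iy_i\tau y'_i$ with $e,y_i,y'_i\in\Q\sg_{n-1}$. As this element runs over the kernel of the action, $e$ runs over a nonzero two-sided ideal of $\Q\sg_{n-1}$. So we may take $e$ to be a nonzero idempotent.

Let $E$ be the image of $e$ on $B^{\ot(n-1)}$. Then $hE\neq0$ by the minimality of $n$. Put $E'=\bigoplus_iB^{\ot(n-2)}$, $\iota=(y'_ie)_i$ and $\pi=(ey_i)_i$. In $\A$ we have
$$
(\pi\ot1_B)(1_{E'}\ot\tau)(\iota\ot1_B)=1_{E\ot B}\;,
$$
which is the adjoint form of $\pi'\iota'=1$.
\end{pf}

Call an ideal $\ga$ {\em invariant} if $hE\ot\ga$ is the image of $h(F\to E)$ for some morphism $F\to E$ of $\T$, where $E$ is $h$-free and $hE\neq0$. A sum of two invariant ideals is invariant, as one sees by tensoring the two objects $E$.

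Let $I=I(\gamma)\in\I$ be nonzero, with $\gamma:A\to B$ and $\varphi:W\to\uno$ as above. Apply Lemma \ref{duals} to $B$, put $W_E=E'\ot A$ and $\varphi_E=\pi(1\ot\gamma)$, and choose a distinguished triangle
\begin{equation}
\label{Etri}
L\ot E\stackrel{c_E}{\lra}U_E\stackrel{f_E}{\lra}W_E\stackrel{\varphi_E}{\lra}E\;.
\end{equation}
In $\A$ the morphisms $\iota'$ and $\pi'$ give a decomposition
\begin{equation}
\label{Esplit}
W_E=(E\ot W)\oplus W'\;,\qquad\varphi_E=(1_E\ot\varphi,\,0)\;,
\end{equation}
with $W'$ free. Thus $I$ is invariant.

The annihilator $\ann I=\ker(\varphi^\vee:\uno\to W^\vee)$ is invariant too. Indeed, apply Lemma \ref{duals} to $A$ instead of $B$. In $\A$, the morphism $(1\ot\gamma)\iota:E\to E'\ot B$ is then $1_E\ot\varphi^\vee$ followed by a split monomorphism. Its kernel $E\ot\ann I$ is the image of its fiber in $\T$.

\subsection{\it Periodicity}

\begin{lemma}
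\label{period}
For all invariant ideals $\ga$, and for $N=\ga$ or $N=\uno/\ga$, there are morphisms $u_N:N\to L\ot N[3]$ in $D^-(\A)$ with the following properties.

(a) For every $N'\in\A$, the induced morphism
$$
\theta_N:\Tor_{i+3}(N,N')\lra L\ot\Tor_i(N,N')
$$
is an isomorphism for $i>0$ and a monomorphism for $i=0$.

(b) The $u_N$ commute with the projections $\uno/\ga\to\uno/\ga'$. Up to a sign independent of $\ga$, they commute with the connecting morphism $\uno/\ga\to\ga[1]$.

(c) Let $I\in\I$ be nonzero, and let $J=\ann I$. The morphism $\mu:W\ot\uno/J\to I$ induced by $\varphi$ intertwines $1_W\ot u_{\uno/J}$ and $u_I$.

(d) For $S=\uno/I$, the class $u_S$ is represented by an exact sequence
$$
0\lra L\ot S\lra U\lra W\stackrel{\varphi}{\lra}\uno\lra S\lra0
$$
with $U$ flat. The class $1_E\ot u_S$ is represented by the exact sequence arising from (\ref{Etri}).
\end{lemma}

\begin{pf}
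We first recall Heller's construction \cite{He}. Write $P\in\md$ as the cokernel of a morphism $A\to B$ of $\T$, with fiber $C$. The exact sequence
$$
0\lra L\ot P\lra C\lra A\lra B\lra P\lra0
$$
defines a class $u_P\in\Ext^3(P,L\ot P)$. A morphism of cokernels lifts to a commutative square in $\T$, hence to a morphism of triangles. So $u_P$ is well defined and natural in $P$. Tensoring the triangle with $E\in\T$ gives $u_{P\ot E}=u_P\ot1_E$, and by naturality $u_{E\ot P}=1_E\ot u_P$. Rotating the triangle shows that $u$ commutes, up to a fixed sign, with the connecting morphism from $P$ to $\im(A\to B)[1]$. The class $hu_P$ has property (a), because $A$, $B$ and $C$ are flat.

Now let $\ga$ be invariant. Then $E\ot N=hP$ for a subobject or quotient $P$ of $E$ in $\md$. Let $(E_1,P_1)$ be a second such choice, possibly the same one. If $N=\ga$, the subobjects $P\ot E_1$ and $E\ot P_1$ of $E\ot E_1$ map to their sum by morphisms which $h$ inverts. If $N=\uno/\ga$, the same holds for the corresponding quotients. By naturality,
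$$
hu_P\ot1_{E_1}=1_E\ot hu_{P_1}\qquad\hbox{on }E\ot E_1\ot N\;.
$$
Take the diagonal entry of this equality at a line summand of $E_1$. We get $hu_P=1_E\ot u_N$ for a unique $u_N$, which is independent of the choices. Properties (a) and (b) are inherited from $u_P$; for the projections one uses a common $E$ for $\ga$ and $\ga'$.

For (c), let $P=\im\varphi_E$, and let $P_1$ be a quotient of $E_1$ with $hP_1=E_1\ot\uno/J$. Form the pushout of
$$
W_E\ot P_1\longleftarrow W_E\ot E_1\lra P\ot E_1
$$
in $\md$. Since $IJ=0$, the functor $h$ inverts the morphism from $P\ot E_1$ to the pushout. So the resulting morphism $h(W_E\ot P_1)\to h(P\ot E_1)$ commutes with $u$. On the first summand in (\ref{Esplit}) this morphism is $1_{E\ot E_1}\ot\mu$, which proves (c).

The second assertion of (d) holds by construction. For the first, let $M=\ker\varphi$. Pull the extension $0\to L\ot E\ot S\to U_E\to\ker\varphi_E\to0$ back to $E\ot M$, and take its diagonal entry at a line summand of $E$. We obtain an extension
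$$
0\lra L\ot S\lra U\lra M\lra0
$$
whose Yoneda product with $0\to M\to W\to\uno\to S\to0$ is $u_S$. For $i\geq0$ we have $\Tor_{i+1}(M,N')=\Tor_{i+3}(S,N')$, and the connecting morphisms of this extension are the $\theta_S$. By (a), $\Tor_1(U,N')=0$ for all $N'$.
\end{pf}

Let $c:L\to U$ denote the morphism given by (d). Its kernel is $L\ot I$. For every ideal $\ga$, the image of $\theta_S$ on $\Tor_3(S,\uno/\ga)$ is the kernel of $L\ot S\ot\uno/\ga\to U/\ga U$. Therefore
\begin{equation}
\label{content}
\theta_S:\Tor_3(S,\uno/\ga)\to L\ot S\ot\uno/\ga\ \hbox{ is onto}\quad\Longleftrightarrow\quad c(L)\subset\ga U\;.
\end{equation}
Likewise, both conditions are equivalent to $c_E(L\ot E)\subset\ga U_E$. They hold for $\ga=\ann I$, because $c\ot\varphi=0$ and $U$ is flat.

\subsection{\it Powers of the module of relations}

We write $\sigma$ for the symmetry $\Tor_i(N,N')\to\Tor_i(N',N)$.

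\begin{lemma}
\label{sign}
There is a sign $\varepsilon=\pm1$ such that, for every nonzero proper $I\in\I$, the symmetry $\sigma$ acts on $\Tor_4(\uno/I,\uno/I)$ as $\varepsilon$.
\end{lemma}

\begin{pf}
Put $J=\ann I$, $S=\uno/I$ and $S'=\uno/J$. By (\ref{content}), $\theta_S$ is an isomorphism from $\Tor_3(S,S')$ to $L\ot S\ot S'$.

Let $\ga\supset I+J$ be a proper invariant ideal, and put $R=\uno/\ga$. By Lemma \ref{period}(b), $\theta_R:\Tor_3(R,R)\to L\ot R$ is onto, so it is an isomorphism. The involution $\theta_R\sigma\theta_R^{-1}$ of $L\ot R$ is a sign $v$. This sign does not change when $\ga$ is enlarged. Since a sum of proper invariant ideals is proper and invariant, $v$ does not depend on $I$. Taking $\ga=I+J$, so that $R=S\ot S'$, and using Lemma \ref{period}(b) again, we get
\begin{equation}
\label{v}
\theta_{S'}\,\sigma=v\,\theta_S\qquad\hbox{on }\Tor_3(S,S')\;.
\end{equation}

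For $i\geq0$, the morphism $\mu:W\ot S'\to I$ and the connecting isomorphisms give
\begin{align*}
m_1&:W\ot\Tor_i(S',S)\lra\Tor_i(I,S)\cong\Tor_{i+1}(S,S)\;,\\
m_2&:W\ot\Tor_i(S,S')\lra\Tor_i(S,I)\cong\Tor_{i+1}(S,S)\;.
\end{align*}
With signs which do not depend on $I$, we have
$$
\sigma m_2=\pm m_1(1\ot\sigma)\;,\quad
\theta_Sm_2=\pm m_2(1\ot\theta_S)\;,\quad
\theta_Sm_1=\pm m_1(1\ot\theta_{S'})\;.
$$
The first two identities are formal, and the third is Lemma \ref{period}(b) and (c). For $i=0$, both $m_1$ and $m_2$ are, up to sign, the epimorphism $W\ot S\ot S'\to I/I^2$ induced by $\varphi$. The second identity now shows that $m_2$ is surjective for $i=3$. On $W\ot\Tor_3(S,S')$, formula (\ref{v}) gives
$$
\theta_S\,\sigma\,m_2=\pm m_1(1\ot\theta_{S'}\sigma)=\pm v\,m_2(1\ot\theta_S)=\pm v\,\theta_S\,m_2\;.
$$
As $\theta_S$ is injective, $\sigma=\pm v$ on $\Tor_4(S,S)$, with a sign independent of $I$.
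\end{pf}

Put $Q^n=\Lambda^n$ if $\varepsilon=1$, and $Q^n=\Sym^n$ if $\varepsilon=-1$. The following proposition is the key step of the paper.

\begin{proposition}
\label{inj}
Let $I\in\I$ be nonzero and proper. Let $L\stackrel{c}{\to}U\to W\to\uno$ be an exact sequence of flat objects, such that $W\to\uno$ has image $I$ and $c$ vanishes on $L\ot I$. Put $M=\ker(W\to\uno)$. Then $Q^nM\to Q^nW$ is injective for all $n$.
\end{proposition}

\begin{pf}
Let $S=\uno/I$. For any $N$ there is a natural identification
$$
K(N):=\ker(M\ot N\to W\ot N)=\Tor_2(S,N)\;.
$$
The canonical morphism $S\to M[2]$, tensored with itself, identifies $\Tor_4(S,S)$ with $K(M)\subset M\ot M$ compatibly with the symmetries. By Lemma \ref{sign}, $K(M)$ maps to zero in $Q^2M$.

Suppose that $N$ is the cokernel of a morphism $c':L'\to U'$ of flat objects which vanishes on $IL'$. Then, naturally in $c'$,
$$
K(N)=(\ker c'\cap IL')/I\ker c'=IL'/I\ker c'\;.
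$$
For $n\geq2$, apply this to the rows of the commutative diagram
$$
\begin{array}{ccccccc}
L\ot Q^{n-2}U&\lra&U\ot Q^{n-2}U&\lra&M\ot Q^{n-2}U&\lra&0\\
\|&&\downarrow&&\downarrow\\
L\ot Q^{n-2}U&\lra&Q^{n-1}U&\lra&Q^{n-1}M&\lra&0\;,
\end{array}
$$
whose vertical arrows are multiplications. The two rows have the same $L'$. Hence
$$
K(M)\ot Q^{n-2}U=K(M\ot Q^{n-2}U)\lra K(Q^{n-1}M)
$$
is surjective. It follows that the multiplication $M\ot Q^{n-1}M\to Q^nM$ vanishes on $K(Q^{n-1}M)$.

Over $\Q$, the comultiplication $Q^nM\to M\ot Q^{n-1}M$ is a section of the multiplication. So its image meets $K(Q^{n-1}M)$ trivially, and $Q^nM$ embeds into $W\ot Q^{n-1}M$. By induction and the flatness of $W$, the latter object embeds into $W\ot Q^{n-1}W$. The composite embedding factors through $Q^nW$.
\end{pf}

\subsection{\it The classification}

Let $I\in\I$ be nonzero and proper, and take the sequence of Lemma \ref{period}(d). Choose a minimal subsum $W_0$ of the lines in $W$ which still maps onto $I$. Let $U_0\subset U$ be its preimage. Since $U/U_0\cong W/W_0$, the object $U_0$ is flat. We get an exact sequence
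\begin{equation}
\label{minimal}
L\stackrel{c}{\lra}U_0\stackrel{f_0}{\lra}W_0\lra\uno\;,\qquad M_0=\im f_0\;.
\end{equation}
By minimality, $M_0$ maps onto none of the lines of $W_0$. Hence $M_0\subset\ga W_0$ for a proper ideal $\ga$.

In particular, $W_0/\ga W_0$ is a quotient of $I$. So, if $I$ is generated by finitely many lines of one parity, then $W_0$ has that parity, by (\ref{hook}). Thus $I$ cannot be generated in this way both by even and by odd lines.

\begin{lemma}
\label{parity}
There is a parity $\kappa$ such that the following holds for every nonzero proper $I\in\I$.

(a) $U_0$ is free, $L\ot U_0^\vee$ is a sum of lines of parity $\kappa$, and $U_E$ is $h$-free.

(b) $I(c)=\ann I$ and $\ann(\ann I)=I$. The ideals $I(c)$ and $I(f_0)$ belong to $\I$.

(c) $I$ is generated by finitely many lines of parity $\kappa$.
\end{lemma}

\begin{pf}
We first note that if $c':L'\to U'$ is a nilpotent morphism of flat objects and $S_\lambda(\coker c')=0$, then $S_\lambda U'=0$. Indeed, $S_\lambda U'$ is then the target of a nilpotent epimorphism, so it is a nilpotent flat object. Both $c$ and $c_E$ vanish after tensoring with $I\neq0$, so they are nilpotent by (R1).

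The image of $Q^nM_0$ in $Q^nW_0$ lies in $\ga^nQ^nW_0$, which is zero for large $n$. By Proposition \ref{inj}, $Q^nM_0=0$, and therefore $Q^nU_0=0$. So $U_0$ is free, and all its lines have one parity, which depends only on $\varepsilon$. This defines $\kappa$.

Next, $M=\ker\varphi$ is an extension of $W/W_0$ by $M_0$, so it is Schur finite. By (\ref{Esplit}), $\coker c_E=(E\ot M)\oplus W'$ is Schur finite. Hence $hU_E$ is Schur finite, and thus free. This proves (a).

By (\ref{content}) and the sentence following it, $I(c)=I(c_E)\in\I$. Since $\ker c=L\ot I$, we have $\ann I(c)=I$. Thus every nonzero proper ideal in $\I$ is an annihilator, and hence equals its own double annihilator. Applying this also to $I(c)$, which is nonzero and proper, we get $I(c)=\ann I$.

The morphisms $f_E$ and $1_E\ot f_0$ have the same cokernel $E\ot I$, and $I(f_0)$ is proper. So $I(f_0)\in\I$ by Lemma \ref{fitting}. This proves (b).

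Finally, (a) and (b) show that $\ann I$ is generated by finitely many lines of parity $\kappa$. Replacing $I$ by $\ann I$ gives (c).
\end{pf}

\begin{proposition}
\label{structure}
The set $\I$ has a largest proper ideal $\gm$. If $\gm\neq0$, then $\gm$ is the image of a morphism $\eta:\ell\to\uno$, where $\ell$ is an odd line and $\ker\eta=\gm\ell$.
\end{proposition}

\begin{pf}
We may assume that $\I$ contains a nonzero proper ideal $I$. We use the sequence (\ref{minimal}).

Suppose that $\kappa$ is even. Then $W_0$ is even. Since $L$ is odd, $U_0$ is odd. So the proper ideal $I(f_0)\in\I$ is generated by odd lines, and Lemma \ref{parity}(c) forces $I(f_0)=0$. Then $W_0\to\uno$ is injective, and so are its tensor powers. This is impossible, because $I$ is nilpotent and $W_0\neq0$ is free. Hence $\kappa$ is odd.

A product of two proper ideals in $\I$ is now generated by even lines, so it is zero. In particular, every proper $I'\in\I$ annihilates $\ann I$, and therefore $I'\subset I$. So $\gm=I$ is the largest proper ideal in $\I$, and $\gm^2=0$. Put $k=\uno/\gm$.

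We have $M_0\subset\gm W_0$ because $I(f_0)\subset\gm$, and $\gm W_0\subset M_0$ because $\gm^2=0$. Thus $\gm\cong W_0\ot k$. The object $M_0=U_0/c(L)$ is killed by $\gm$, and $I(c)\subset\gm$, so $c(L)=\gm U_0$. Therefore
$$
L\ot k\cong c(L)=\gm\ot U_0\cong W_0\ot U_0\ot k\;.
$$
Comparing ranks over $k$, we see that $W_0$ is a single line $\ell$. It is odd because $\kappa$ is odd.
\end{pf}

\section{Schur finite objects in distinguished triangles}

\subsection{\it A normal form}

We keep the residue functor $h$ and the ideal $\gm$. Put $k=\uno/\gm$ and $\bar N=N/\gm N$. If $\gm\neq0$, then $\gm F\cong\ell\ot\bar F$ for every flat object $F$.

\begin{proposition}
\label{normal}
Suppose that $X$ and $Z$ in (\ref{tri}) are $h$-free. Then $Y$ is $h$-free, and there are decompositions into free objects
$$
hX=A\oplus(L\ot C)\oplus X_1\;,\quad hY=A\oplus B\oplus Y_1\;,\quad hZ=B\oplus C\oplus Z_1\;,
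$$
such that $f=1_A\oplus f_1$, $g=1_B\oplus g_1$ and $\delta=1_C\oplus\delta_1$, extended by zero on the remaining summands. Here $X_1\stackrel{f_1}{\to}Y_1\stackrel{g_1}{\to}Z_1\stackrel{\delta_1}{\to}\sg X_1$ is zero if $\gm=0$. If $\gm\neq0$, then $f_1$ and $g_1$ induce isomorphisms
$$
\bar X_1\cong\gm Y_1\cong\ell\ot\bar Y_1\;,\qquad\bar Y_1\cong\gm Z_1\cong\ell\ot\bar Z_1\;.
$$
In particular, if $Z_1$ has rank $(r_0|r_1)$, then $X_1$ has rank $(r_0|r_1)$ and $Y_1$ has rank $(r_1|r_0)$.
\end{proposition}

\begin{pf}
The object $hY$ is an extension of $\ker h\delta$ by a quotient of $hX$. By Lemma \ref{ext} and (R2), it is free once we know that $\ker h\delta$ is Schur finite.

Write $h\delta\cong1\oplus\delta_0$ with $\delta_0:Z_0\to X'_0$, as in Section \ref{matrices}. By Lemma \ref{fitting}, $I(\delta_0)\subset\gm$. If $\gm=0$, the kernel of $h\delta$ is $Z_0$, and we are done. Otherwise $\delta_0$ induces a morphism $\delta':\bar Z_0\to\gm X'_0$ between objects free over $k$, and there is an exact sequence
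$$
0\lra\gm Z_0\lra\ker h\delta\lra\ker\delta'\lra0\;.
$$
It is enough to show that $\coker\delta'$ is flat over $k$. For then $\im\delta'$ is flat over $k$, and $\ker\delta'$ is Schur finite by Lemma \ref{ext}.

As in the proof of Lemma \ref{fitting}, choose a Schur functor $\gamma=S_\lambda\delta:P\to P'$ such that $I(\gamma)\subset\gm$ and such that $\delta_0$, tensored with a line, is a direct summand of $h\gamma$. It suffices to prove that $\gm P'/\gamma(P)$ is flat over $k$.

Take the triangle (\ref{Etri}) for the ideal $\gm$. Its vertices are $h$-free by Lemma \ref{parity}(a). Let $F\in\T$ be the fiber of the composite
$$
P\ot E\stackrel{\gamma\ot1}{\lra}P'\ot E\lra P'\ot\sg U_E\;.
$$
The functor $h$ kills this composite, since $\gamma(P)\ot E\subset P'\ot\im\varphi_E$. So $hF$ is an extension of $P\ot E$ by $P'\ot U_E$, and it is free. There is a morphism of distinguished triangles
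$$
\begin{array}{ccccccc}
P'\ot U_E&\lra&F&\lra&P\ot E&\lra&P'\ot\sg U_E\\
\|&&\downarrow{\scriptstyle\tilde\gamma}&&\downarrow{\scriptstyle\gamma\ot1}&&\|\\
P'\ot U_E&\lra&P'\ot W_E&\lra&P'\ot E&\lra&P'\ot\sg U_E\;.
\end{array}
$$
It shows that $\coker h\tilde\gamma\cong(\gm P'/\gamma(P))\ot E$, and this object is killed by $\gm$. On the other hand, $\tilde\gamma$ is a morphism of $\T$ between $h$-free objects. So $h\tilde\gamma\cong1\oplus\tilde\gamma_0$ with $I(\tilde\gamma_0)\subset\gm$, and the reduction of its cokernel modulo $\gm$ is free over $k$. Hence $(\gm P'/\gamma(P))\ot E$ is free over $k$, and $\gm P'/\gamma(P)$ is flat over $k$. We have proved that $hY$ is free.

Now $h$ of the triangle is a periodic exact complex of free objects. Split off the invertible entries of $f$, $g$ and $\delta$ one at a time. This produces the summands $A$, $B$ and $C$. By Lemma \ref{fitting}, all entries of the remaining exact complex lie in $\gm$. So, for each term $N$ of that complex, the incoming image is contained in $\gm N$, and the outgoing kernel contains $\gm N$. By exactness, both are equal to $\gm N$ if $\gm\neq0$, and $N=0$ if $\gm=0$. This gives the remaining assertions.
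\end{pf}

Suppose that $X$, $Y$ and $Z$ are dualizable. A free object of rank $(p|q)$ has $\chi=p-q$, so the proposition gives
\begin{equation}
\label{defect}
h\bigl(\chi(X)+\chi(Z)-\chi(Y)\bigr)=3(r_0-r_1)\;.
\end{equation}

\begin{lemma}
\label{braidlemma}
In Proposition \ref{normal}, suppose that the triangle is braided and that $C=0$. Then $X_1=Y_1=Z_1=0$.
\end{lemma}

\begin{pf}
We may assume that $\gm\neq0$. Note that $\ker f=\gm X_1$. We claim that
\begin{equation}
\label{claim}
q(\ker j)=(\gm X_1\ot Z)\oplus(Z\ot\gm X_1)\;.
\end{equation}
The inclusion $\subset$ follows from the last two identities in (\ref{braid}). The first two identities show that $p$ maps $\gm X_1\ot B$ and $B\ot\gm X_1$ into $\ker j$, and that $qp$ is the identity on them. So it remains to show that the image of $\psi=(j,q_1,q_2)$ contains $\gm H$, where
$$
H=(Y_1\ot Y_1)\oplus(X_1\ot Z_1)\oplus(Z_1\ot X_1)\;.
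$$

By Proposition \ref{normal}, the morphisms induced by $f_1$ and $g_1$ are obtained from those induced by $\ell\ot\ell\to\ell\to\uno$ by tensoring with $\bar Z_1$. We may therefore compute with symbols $x$, $y$, $z$ for the three lines and omit the common factor $\bar Z_1\ot\bar Z_1$. Here $x$ and $z$ are even, $y$ and $\eta$ are odd, $f(x)=\eta y$ and $g(y)=\eta z$. The first two identities in (\ref{braid}) give
$$
\psi p(x\ot y)=\eta\,(y\ot y+x\ot z)\;,\qquad\psi p(y\ot x)=\eta\,(-y\ot y+z\ot x)\;.
$$
Since $\gm^2=0$, the morphism $g\ot g$ vanishes on $Y_1\ot Y_1$. So $V'=j^{-1}(Y_1\ot Y_1)$ maps onto $Y_1\ot Y_1$. The last two identities in (\ref{braid}) determine $q$ on $V'$ modulo $\gm$. Namely, $\psi(V')$ is spanned modulo $\gm$ by $y\ot y-x\ot z+z\ot x$. Hence $\psi(\gm V')$ is spanned by
$$
\eta\,(y\ot y-x\ot z+z\ot x)\;.
$$
The three vectors thus obtained span $\gm H$, because
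$$
\det\begin{pmatrix}1&-1&1\\1&1&0\\-1&0&1\end{pmatrix}=3\neq0\;.
$$
This proves (\ref{claim}).

Let $b$ and $r$ be the total ranks of $hZ$ and $Z_1$. The right hand side of (\ref{claim}) is free over $k$ of total rank $2br$. But $\ker j\cong L\ot\coker(g\ot g)$ is a quotient of $L\ot(Z\ot Z)/(B\ot B)$, which is free of total rank $b^2-(b-r)^2=2br-r^2$. Therefore $r=0$.
\end{pf}

\subsection{\it The proofs of Theorems \ref{main1} and \ref{main2}}

{\em Proof of Theorem \ref{main1}.} Let $n=\td(X)+\td(Z)$ and $G=S_{(n+1,n,\dots,1)}Y$. If $G$ is not nilpotent, Proposition \ref{exist} gives a residue functor with $hG\neq0$. By (R2) and (\ref{hook}), $hX$ and $hZ$ are free of total ranks at most $\td(X)$ and $\td(Z)$. By Proposition \ref{normal}, $hY$ is free of total rank at most $n$. Then $hG=0$, a contradiction.

So $G$ is nilpotent, $Y$ is Schur finite, and $\td(Y)\leq n$. Stability under shifts, summands and tensor products was recalled in Section \ref{basics}. \hfill$\square$

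\medskip

{\em Proof of Theorem \ref{main2}.} We treat the even case; the odd case is the same with $\Sym$ in place of $\Lambda$. Let $\Lambda^{a+1}X=\Lambda^{b+1}Z=0$. For any residue functor, $hX$ and $hZ$ are sums of at most $a$ and $b$ even lines. In Proposition \ref{normal} we then have $C=0$, since $C$ and $L\ot C$ are both even. Also $r_1=0$, and the odd part of $hY$ has rank $r_0$.

If the triangle is braided, then $r_0=0$ by Lemma \ref{braidlemma}. If the three objects are dualizable and $\chi(Y)=\chi(X)+\chi(Z)$, then $r_0=0$ by (\ref{defect}). In both cases $h(\Lambda^{a+b+1}Y)=0$ for every $h$. By Proposition \ref{exist}, $\Lambda^{a+b+1}Y$ is nilpotent, and so $Y$ is evenly finite dimensional.

Conversely, let the three objects be dualizable and evenly finite dimensional. Then $r_0=0$ for every $h$. By (\ref{defect}) and Proposition \ref{exist}, $D=\chi(X)+\chi(Z)-\chi(Y)$ is nilpotent. Now $\chi(\Lambda^nN)=\binom{\chi(N)}{n}$ and $\chi(\Sym^nN)=\binom{\chi(N)+n-1}{n}$ for dualizable $N$, see \cite[\S7.2]{AK}. So each of $\chi(X)$, $\chi(Y)$ and $\chi(Z)$ is a root of a separable polynomial over $\Q$. The subalgebra of $\End(\uno)$ which they generate is therefore reduced, and $D=0$. \hfill$\square$

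\subsection{\it The example: the proof of Theorem \ref{main3}}

Part (ii) follows from (\ref{defect}) and Proposition \ref{exist}, because $|r_0-r_1|\leq\td(X)$ for every residue functor.

For part (i), let $\T$ be the stable category of finite dimensional modules over $\Q[x]/(x^3)$. It is triangulated and pseudoabelian. Its indecomposable objects are $\Q$ and $\sg\Q=\Q[x]/(x^2)$. The graded endomorphism ring of $\Q$ is the Tate cohomology ring
$$
R=\Q[t,t^{-1}]\ot\Q[\eta]/(\eta^2)\;,\qquad\deg\eta=1\;,\quad\deg t=2\;,
$$
which is graded commutative. Every object is a sum of shifts of $\Q$. So the functor ${\rm Hom}^*(\Q,-)$ identifies $\T$ with the category of finitely generated free graded $R$-modules, compatibly with shifts. Triangulations of such module categories were studied by Hovey and Lockridge \cite{HL}.

Equip $\T$ with the product $\ot_R$ and the Koszul sign rule. This is a rigid symmetric monoidal structure with $\End(\uno)=\Q$, in which $\sg=\sg\uno\ot-$ and $\sg\uno$ is an odd line. Since every object is a sum of copies of $\uno$ and $\sg\uno$, exactness of the product has to be checked only for $-\ot\sg\uno$. This functor takes a distinguished triangle $(f,g,\delta)$ to one isomorphic to $(\sg f,\sg g,-\sg\delta)$, the sign being the symmetry of $\sg\uno\ot\sg\uno$. The latter triangle is distinguished, by threefold rotation. So $\T$ is tensor triangulated.

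The exact sequence $0\to\Q\to\Q[x]/(x^2)\to\Q\to0$ gives the required triangle $\uno\to\sg\uno\to\uno\to\sg\uno$. Finally, $\Lambda^n(\sg\uno)=\sg^n\uno\neq0$ and $\chi(\sg\uno)=-1$. \hfill$\square$

\begin{remark}
{\rm If $hX$ and $hZ$ have ranks $(a|0)$ and $(b|0)$, Proposition \ref{normal} says that $hY$ has rank $(a+b-2r\,|\,r)$ for some $0\leq r\leq\min(a,b)$. Every such $r$ occurs: add split triangles to $r$ copies of the triangle above. The case $r=0$ shows that the bound in Theorem \ref{main1} is sharp. Over $\mathbb F_3$ the same construction gives the stable category of representations of the cyclic group of order $3$. There the equality $2=-1$ reconciles the triangle with the additivity of $\chi$.}
\end{remark}

\begin{remark}
{\rm For dualizable $Y$, our bounds are exact vanishing statements, such as $\Lambda^{a+b+1}Y=0$ in the proof of Theorem \ref{main2}. For other objects they give only nilpotence, whereas a model gives vanishing. Still, for each $\lambda$ there is a partition $\mu$, independent of $\T$, such that $S_\lambda X=S_\lambda Z=0$ implies $S_\mu Y=0$. Otherwise a product of counterexamples, one for each $\mu$, would contradict Theorem \ref{main1}. We do not know the smallest such $\mu$.}
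\end{remark}

\end{document}
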